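\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lettertheo}{Theorem}
\renewcommand{\thelettertheo}{\Alph{lettertheo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ti}{\tilde}
\newcommand{\NCV}{N_{H(\fC)}(V)}

\begin{document}

\title[Rigidity of fraction groups]{A short proof of rigidity for Thompson
related groups arising from Jones technology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $\Ga$ with two automorphisms determines a semidirect product
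$L\Ga\rtimes V$, where $V$ is Thompson's group and $L\Ga$ consists of the
locally constant maps from the Cantor space to $\Ga$. Brothier proved that an
isomorphism between two such groups preserves supports, up to a homeomorphism
and a central morphism. We give a short proof of this theorem. The main step
recognises the maps supported in a given clopen set, up to the centre, by a
condition on centralisers. It needs only the exchange of two cylinders.

The only outside results used are the simplicity of $V$ and Rubin's description
of its automorphisms. The proof also covers De Nicola Larsen's extension of the
theorem. We deduce the partial classification of these groups and the
decomposition of automorphisms in the untwisted case.
\end{abstract}

\section*{Introduction}

\subsection*{Jones technology}

Jones showed how to turn functors on the category of binary forests into
actions of Thompson's groups \cite{Jones}. Applied to a group $\Ga$ with two
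endomorphisms $\al_0,\al_1$, his method gives an action of $V$ on a group $K$.
The semidirect product $K\rtimes V$ is called a \emph{fraction group}
\cite{BroI,BroII}. The same groups arise in the work of Tanushevski \cite{Tan}
and from the cloning systems of Witzel and Zaremsky \cite{WZ}.

When $\al_0,\al_1$ are automorphisms, $K$ is the \emph{discrete loop group}
$L\Ga$ of locally constant maps from the Cantor space $\fC$ to $\Ga$. The action
has the form
$$(vav^{-1})(vx)=\tau_{v,x}(a(x)),\qquad v\in V,\ a\in L\Ga,\ x\in\fC,$$
where $\tau_{v,x}$ is a product of the $\al_i^{\pm1}$, recalled in Section
\ref{sec:loop}.

\subsection*{Previous results and motivations}

Brothier proved that isomorphisms between fraction groups are rigid, first when
one endomorphism is trivial \cite{BroI} and then for discrete loop groups
\cite[Theorem 2.8]{BroII}. The second result is the central theorem of
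\cite{BroII}. Both the classification and the description of automorphisms
given there depend on it. De Nicola Larsen observed that every fraction group
of this kind comes from an isomorphism $K\to K\times K$, and extended the
rigidity theorem to all such $K$ \cite{DNL}. We adopt his setting, since it
keeps the twist $\tau$ out of the argument. Our purpose is to shorten the
proof: the statements below are due to these two authors.

\subsection*{Details and main results}

Let $\NCV$ be the normaliser of $V$ in the homeomorphism group of $\fC$. We
write $\ad_\varphi(v)=\varphi v\varphi^{-1}$ and $\ad(g)(h)=ghg^{-1}$. In the
next two statements, $G=L\Ga\rtimes V$ and $\ti G=L\ti\Ga\rtimes V$ are built
from arbitrary groups $\Ga,\ti\Ga$ and arbitrary automorphisms
$\al_0,\al_1\in\Aut(\Ga)$ and $\ti\al_0,\ti\al_1\in\Aut(\ti\Ga)$. Here is the
main theorem.

\begin{lettertheo}[{\cite[Theorem 2.8]{BroII}}]\label{theo:A}
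For every isomorphism $\theta:G\to\ti G$ there are a morphism
$\zeta:G\to Z(\ti G)$, a homeomorphism $\varphi\in\NCV$, an isomorphism
$\kappa^0:L\Ga\to L\ti\Ga$ and a cocycle $c:V\to L\ti\Ga$ with
$$\theta(av)=\zeta(a)\cdot\kappa^0(a)\cdot c_v\cdot\ad_\varphi(v),
\qquad a\in L\Ga,\ v\in V,$$
and such that, for all $a\in L\Ga$, $v\in V$ and $x\in\fC$:
\begin{enumerate}
\item $\supp(\kappa^0(a))=\varphi(\supp(a))$;
\item $\kappa^0(a)(\varphi(x))=\kappa^0_x(a(x))$, where
$\kappa^0_x:\Ga\to\ti\Ga$ is an isomorphism independent of $a$;
\item $\kappa^0_{vx}\circ\tau_{v,x}=\ad(c_v(\varphi(vx)))\circ
\ti\tau_{\ad_\varphi(v),\varphi(x)}\circ\kappa^0_x$.
\end{enumerate}
\end{lettertheo}

It has the following consequence.

\begin{lettertheo}[{\cite[Theorem A]{BroII}}]\label{theo:B}
\leavevmode
\begin{enumerate}
\item If $G\simeq\ti G$, then $\Ga\simeq\ti\Ga$.
\item Suppose that $\ti\al_0,\ti\al_1$ are inner. Then $G\simeq\ti G$ exactly
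when $\Ga\simeq\ti\Ga$ and $\al_0,\al_1$ are inner.
\end{enumerate}
\end{lettertheo}

Both theorems are proved in Section \ref{sec:isom}, where De Nicola Larsen's
general version appears as Theorem \ref{theo:general}. Section \ref{sec:aut} is
an application to automorphism groups and is not needed for these proofs. No
result of \cite{BroI,BroII,DNL} is assumed.

\subsection*{Sketch of the proof of the main result}

Let $K_U$ be the subgroup of elements of $K$ supported in a clopen set
$U\neq\fC$, and let $V_{U^c}$ be the subgroup of $V$ fixing $U$ pointwise. We
show that
\begin{quote}
$K_U\cdot Z(G)$ is the largest normal subgroup of $K$ whose centraliser in $G$
contains a lift of each element of $V_{U^c}$.
\end{quote}
As arbitrary lifts are allowed, the cocycle $c$ plays no role, and $\theta$
maps $K_UZ(G)$ \emph{onto} $\ti K_{\varphi(U)}Z(\ti G)$. Dividing by the
centres gives isomorphisms $K_U\to\ti K_{\varphi(U)}$. We define $\kappa^0$ as
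the product of these isomorphisms over the two halves of $\fC$, and $\zeta$ as
the discrepancy between $\theta$ and $\kappa^0$.

This characterisation, Proposition \ref{prop:key}, replaces the computation of
commutants in \cite[Lemma 2.6]{BroII} and the first four claims in the proof of
\cite[Theorem 2.8]{BroII}. In that proof $\zeta$ is constructed first. One must
then show that correcting by $\zeta$ preserves bijectivity
\cite[Proposition 2.7]{BroII}, and that the resulting inclusion of supports is
an equality. Here both facts hold by construction.

The reduction to Rubin's theorem and the use of the two halves of $\fC$ come
from \cite{BroI,BroII}. Playing a normal subgroup against an element that
displaces a set is a classical device, used for instance by Higman \cite{Hig}.
Our step-by-step comparison is with \cite{BroII} only. From \cite{DNL} we have
taken the setting and the statement, and we claim no priority for individual
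steps that may also occur in its proof.

\section{Preliminaries}

\subsection{Thompson's group $V$}

Put $\fC=\{0,1\}^{\mathbf N}$. For a finite binary word $w$, the
\emph{cylinder} $[w]$ is the set of sequences beginning with $w$. Every clopen
set $U$ is a finite disjoint union of cylinders, and $U^c$ denotes its
complement. For a homeomorphism $v$ of $\fC$ we write
$$v:w\to w'\qquad\text{if } v(wy)=w'y \text{ for all } y\in\fC.$$
The group $V$ consists of the homeomorphisms given by such a rule on each piece
of some partition of $\fC$ into cylinders. For any nonempty words $w,w'$ there
is $v\in V$ with $v:w\to w'$.

For $W$ clopen, $V_W$ is the subgroup of $V$ acting trivially outside $W$. Thus
$\ad_\varphi(V_W)=V_{\varphi(W)}$ for $\varphi\in\NCV$. If $[w],[w']$ are
disjoint cylinders in $W$, then $V_W$ contains the \emph{swap}, which satisfies
$w\to w'$ and $w'\to w$ and fixes all other points.

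We use two classical results.

\begin{theorem}[Thompson; see {\cite[Theorem 6.9]{CFP}}]\label{theo:simple}
The group $V$ is simple and non-abelian.
\end{theorem}

\begin{theorem}[Rubin \cite{Rubin}; see also \cite{BEM}]\label{theo:Rubin}
Each automorphism of $V$ equals $\ad_\varphi$ for a unique $\varphi\in\NCV$.
\end{theorem}

Rubin's theorem is also used in \cite{BroII}. It cannot be dispensed with,
since its existence part is the case of Theorem \ref{theo:A} where $\Ga$ and
$\ti\Ga$ are trivial.

\subsection{Description of fraction groups}\label{sec:fraction}

Let $K$ be a group with an isomorphism
$$R:K\to K\times K,\qquad a\mapsto(a_0,a_1).$$
Define the \emph{coordinates} $a_w\in K$ of $a$ by $a_\emptyset=a$ and
$a_{wi}=(a_w)_i$. Any partition of $\fC$ into cylinders is obtained by
repeatedly splitting some $[w]$ into $[w0]$ and $[w1]$. Hence the coordinates
along a partition with $n$ pieces give an isomorphism $K\to K^n$. The group $V$
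acts on $K$ by moving coordinates:
\begin{equation}\label{eq:action}
(vav^{-1})_{w'}=a_w\qquad\text{whenever } v:w\to w'.
\end{equation}
This rule is unaffected by splitting cylinders, so the action is well defined.
We put $G=K\rtimes V$ and write $p:G\to V$ for the quotient map.

For $U$ clopen, let $K_U$ be the normal subgroup of $K$ defined by $a_w=e$ for
all $[w]\subset U^c$. It suffices to test this on one partition of $U^c$ into
cylinders. We have $K_\fC=K$ and $K_\emptyset=\{e\}$. Reading coordinates along
a fine enough partition gives, for disjoint clopen sets $U,W$ and $g\in G$,
\begin{equation}\label{eq:local}
K_{U\cup W}=K_U\times K_W,\qquad gK_Ug^{-1}=K_{p(g)(U)},\qquad
[V_W,K_U]=\{e\}.
\end{equation}
The \emph{support} of $a\in K$ is the intersection of the clopen sets $U$ with
$a\in K_U$.

Finally, put
$$D=\{z\in Z(K):\ z_0=z_1=z\}.$$
Every coordinate of an element $z\in D$ equals $z$. Therefore
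\begin{equation}\label{eq:D}
D\subset Z(G),\qquad\text{and}\qquad K_U\cap D=\{e\}\ \text{ if } U\neq\fC.
\end{equation}

\subsection{Discrete loop groups}\label{sec:loop}

Let $\al_0,\al_1\in\Aut(\Ga)$, and put $\al_w=\al_{i_n}\circ\cdots\circ\al_{i_1}$
for $w=i_1\cdots i_n$. The formula $a_i(y)=\al_i(a(iy))$ defines an isomorphism
$L\Ga\to L\Ga\times L\Ga$, whose coordinates are $a_w(y)=\al_w(a(wy))$. So
\eqref{eq:action} reads
$$(vav^{-1})(vx)=\tau_{v,x}(a(x)),\qquad
\tau_{v,x}=\al_{w'}^{-1}\circ\al_w\quad\text{for } v:w\to w',\ x\in[w].$$
This is the action defining the group $L\Ga\rtimes V$ of \cite{BroII}. Here
$K_U$ consists of the maps that are trivial outside $U$, and
$\supp(a)=\{x:a(x)\neq e\}$.

\section{Isomorphic fraction groups}\label{sec:isom}

Until the end of the proof of Theorem \ref{theo:general}, $G=K\rtimes V$ and
$\ti G=\ti K\rtimes V$ are any two groups as in Section \ref{sec:fraction}.
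Objects attached to $\ti G$ carry a tilde.

\subsection{Recognising the local subgroups}

The first lemma recovers a conclusion of \cite[Proposition 2.4]{BroI}.

\begin{lemma}\label{lem:base}
Every isomorphism $\theta:G\to\ti G$ maps $K$ onto $\ti K$.
\end{lemma}

\begin{proof}
The morphism $q=\ti p\circ\theta:G\to V$ is onto, so $q(K)$ is trivial or equal
to $V$. Suppose that $q(K)=V$. Then $q(K_{[0]})$ and $q(K_{[1]})$ are normal in
$V$. They are conjugate by \eqref{eq:local}, hence equal. They also commute
with each other and generate $V$, so $V$ is abelian, which is false. Thus
$\theta(K)\subset\ti K$, and the same argument applies to $\theta^{-1}$.
\end{proof}

The next proposition is the main step. We write $C_G(N)$ for the centraliser of
$N$ in $G$.

\begin{proposition}\label{prop:key}
Let $U\neq\fC$ be clopen and let $N$ be a normal subgroup of $K$. Then
$$N\subset K_UD\quad\Longleftrightarrow\quad V_{U^c}\subset p(C_G(N)).$$
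\end{proposition}

\begin{proof}
The group $V_{U^c}$ commutes with $K_U$ and with $D$, which gives the forward
implication.

For the converse, let $[w],[w']$ be disjoint cylinders in $U^c$ and let $v$ be
their swap. By assumption $kv$ centralises $N$ for some $k\in K$. The
$w'$-coordinate of the equality $a=k(vav^{-1})k^{-1}$ is
$$a_{w'}=k_{w'}\,a_w\,k_{w'}^{-1},\qquad a\in N.$$
Since $N$ is normal, we may replace $a$ by $bab^{-1}$, where $b_{w'}=e$ and
$b_w\in K$ is arbitrary. The left side does not change, so
$b_wa_wb_w^{-1}=a_w$. We conclude that
\begin{equation}\label{eq:swap}
a_w\in Z(K)\quad\text{and}\quad a_{w'}=a_w
\end{equation}
for all $a\in N$ and all disjoint cylinders $[w],[w']\subset U^c$.

Fix $a\in N$ and a cylinder $[u]\subset U^c$. Each of $[u0],[u00],[u01]$ is
disjoint from $[u1]$. By \eqref{eq:swap}, the four corresponding coordinates of
$a$ equal a single element $z\in Z(K)$. Hence
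$$R(z)=R(a_{u0})=(z,z)=R(a_u),$$
so $a_u=z\in D$. Now partition $U^c$ into cylinders $[u]$. By \eqref{eq:swap}
they all give the same $z$, and therefore $az^{-1}\in K_U$.
\end{proof}

Since $V$ has trivial centre, $Z(G)\subset K$. Taking $N=Z(G)$ and
$U=\emptyset$ thus shows that $D=Z(G)$.

\subsection{Decomposition of isomorphisms}

\begin{theorem}[\cite{DNL}]\label{theo:general}
For every isomorphism $\theta:G\to\ti G$ there are $\varphi\in\NCV$, an
isomorphism $\kappa^0:K\to\ti K$ and a morphism $\zeta:G\to Z(\ti G)$ such
that:
\begin{enumerate}
\item $\ti p(\theta(g))=\ad_\varphi(p(g))$ for all $g\in G$;
\item $\kappa^0(K_U)=\ti K_{\varphi(U)}$ for all clopen $U$, and so
$\supp(\kappa^0(a))=\varphi(\supp(a))$ for all $a\in K$;
\item $\theta^0(av)=\kappa^0(a)\theta(v)$ defines an isomorphism $G\to\ti G$,
and $\theta(av)=\zeta(a)\theta^0(av)$ for all $a\in K$, $v\in V$.
\end{enumerate}
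\end{theorem}

\begin{proof}
Proof of (1). By Lemma \ref{lem:base}, $\theta$ induces an automorphism of $V$,
and Theorem \ref{theo:Rubin} provides $\varphi$.

Proof of (2). Let $U\neq\fC$ be clopen. The group $\theta(K_UD)$ is normal in
$\ti K$. It is centralised by $\theta(V_{U^c})$, whose image in $V$ is
$V_{\varphi(U)^c}$. By Proposition \ref{prop:key} it lies in
$\ti K_{\varphi(U)}\ti D$. The same holds for $\theta^{-1}$, so
$$\theta(K_UD)=\ti K_{\varphi(U)}\ti D.$$
In particular $\theta(D)=\ti D$. By \eqref{eq:D}, $\theta$ induces an
isomorphism
$$\kappa_U:\ K_U\simeq K_UD/D\longrightarrow
\ti K_{\varphi(U)}\ti D/\ti D\simeq\ti K_{\varphi(U)}.$$
Explicitly, $\kappa_U(a)$ is the only element of $\ti K_{\varphi(U)}$ in the
coset $\theta(a)\ti D$. Hence $\kappa_U$ extends $\kappa_{U'}$ when
$U'\subset U$. Define the isomorphism
$$\kappa^0=\kappa_{[0]}\times\kappa_{[1]}:\ K=K_{[0]}\times K_{[1]}
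\longrightarrow\ti K_{\varphi([0])}\times\ti K_{\varphi([1])}=\ti K.$$
It satisfies $\kappa^0(a)\in\theta(a)\ti D$ for all $a\in K$. For any clopen
$U$ it maps $K_{U\cap[i]}$ onto $\ti K_{\varphi(U\cap[i])}$ for $i=0,1$, and so
maps $K_U$ onto $\ti K_{\varphi(U)}$.

Proof of (3). We claim that
\begin{equation}\label{eq:equivariant}
\kappa^0(vav^{-1})=\theta(v)\,\kappa^0(a)\,\theta(v)^{-1},
\qquad a\in K,\ v\in V.
\end{equation}
It is enough to take $a\in K_{[i]}$. Both sides then lie in
$\ti K_{\varphi(v[i])}$ and in the coset $\theta(vav^{-1})\ti D$, so they are
equal by \eqref{eq:D}.

Thus $\theta^0$ is a morphism. It is bijective because it induces bijections
$K\to\ti K$ and $V\to V$. The map $\zeta(g)=\theta(g)\theta^0(g)^{-1}$ takes
central values, hence is a morphism, and it is trivial on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
Apply Theorem \ref{theo:general} and define $c_v\in L\ti\Ga$ by
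$\theta(v)=c_v\ad_\varphi(v)$. Multiplicativity of $\theta$ gives the cocycle
identity $c_{uv}=c_u\cdot\ad_\varphi(u)\,c_v\,\ad_\varphi(u)^{-1}$. This proves
the decomposition of $\theta$ and (1).

Evaluation at $x$ is a surjective morphism $L\Ga\to\Ga$ with kernel
$\{a:x\notin\supp(a)\}$. By (1), $\kappa^0$ maps this kernel onto the kernel of
evaluation at $\varphi(x)$. The induced isomorphism $\kappa^0_x:\Ga\to\ti\Ga$
satisfies (2). Evaluating \eqref{eq:equivariant} at
$\varphi(vx)=\ad_\varphi(v)(\varphi(x))$ gives (3).
\end{proof}

\subsection{Classification of fraction groups}

\begin{proof}[Proof of Theorem \ref{theo:B}]
Assertion (1) follows from Theorem \ref{theo:A}(2).

Suppose that $\ti\al_0,\ti\al_1$ are inner and that $G\simeq\ti G$. For
$i\in\{0,1\}$ take $x=iii\cdots$ and $v:ii\to i$. Then $vx=x$ and
$\tau_{v,x}=\al_i$. All values of $\ti\tau$ are inner, so Theorem
\ref{theo:A}(3) shows that $\kappa^0_x\circ\al_i\circ(\kappa^0_x)^{-1}$ is
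inner. Hence $\al_i$ is inner.

For the converse, it suffices to show that if $\al_i=\ad(h_i)$ for $i=0,1$,
then $G$ is isomorphic to the group $G_0$ built from $(\Ga,\id,\id)$. We use
the cocycle of \cite[Lemma 2.2]{BroII}. Put $h_w=h_{i_n}\cdots h_{i_1}$ for
$w=i_1\cdots i_n$, so that $\al_w=\ad(h_w)$. Let $b_v\in L\Ga$ equal
$h_{w'}^{-1}h_w$ on $[w']$ whenever $v:w\to w'$. This value is unchanged by
splitting cylinders, and
$$b_{uv}(uvx)=b_u(uvx)\,b_v(vx),\qquad \ad(b_v(vx))=\tau_{v,x}.$$
So $v\mapsto b_vv$ is a morphism $V\to G_0$, and $b_vv$ acts on $L\Ga$ as $v$
does in $G$. Therefore $av\mapsto a\cdot b_v\cdot v$ is an isomorphism
$G\to G_0$.
\end{proof}

\section{Automorphism groups of untwisted fraction groups}\label{sec:aut}

We now take $\al_0=\al_1=\id$ and deduce the structure of $\Aut(G)$ described
in \cite[Theorem C]{BroII}. The action in the semidirect product below is given
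as a conjugation; we do not revisit the closed formula stated for it there. The
proof condenses arguments from \cite[Section 3]{BroII} and
\cite[Proposition 4.7]{BroI}.

\subsection{Elementary automorphisms}

Let $o=000\cdots$ and let $Q$ be its $V$-orbit, which is dense in $\fC$. We
view $G$ inside $\prod_Q\Ga\rtimes V$. Let $N(G)$ be the group of
$f\in\prod_Q\Ga$ normalising $G$. The constant map with value $g$ is written
$\bar g$, and $Z(\Ga)$ is identified with a group of constant maps. Let
$\ell_v:\fC\to\mathbf Z$ equal $|w|-|w'|$ on $[w']$ whenever $v:w\to w'$, where
$|w|$ is the length of $w$. Then $\ell_{uv}(uvx)=\ell_u(uvx)+\ell_v(vx)$.

The \emph{elementary automorphisms} of $G$ are the $\ad(f)$ with $f\in N(G)$,
together with
$$A_{\varphi,\beta}(av)=(\beta\circ a\circ\varphi^{-1})\cdot\ad_\varphi(v),
\qquad F_\xi(av)=\xi^{\ell_v}\cdot av,$$
where $\varphi\in\NCV$, $\beta\in\Aut(\Ga)$ and $\xi\in Z(\Ga)$. Each $F_\xi$
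extends to $\prod_Q\Ga\rtimes V$ fixing $\prod_Q\Ga$ pointwise, so it commutes
with each $\ad(f)$.

\subsection{Decomposition of the automorphism group}

\begin{theorem}
The map $(\xi,f)\mapsto F_\xi\circ\ad(f)$ identifies
$Z(\Ga)\times N(G)/Z(\Ga)$ with a normal subgroup $H$ of $\Aut(G)$. Let
$(\varphi,\beta)$ act on $H$ by conjugation by $A_{\varphi,\beta}$. Then
$$H\rtimes(\NCV\times\Aut(\Ga))\to\Aut(G),\qquad
(\xi,f,\varphi,\beta)\mapsto F_\xi\circ\ad(f)\circ A_{\varphi,\beta}$$
is a surjective morphism with kernel $\{(e,\bar g,\id,\ad(g^{-1})):g\in\Ga\}$.
\end{theorem}

\begin{proof}
Let $H$ be the group of automorphisms of $G$ that induce the identity on $V$
and an inner automorphism of $L\Ga$. It is normal in $\Aut(G)$ by Lemma
\ref{lem:base}.

\textbf{Claim 1: Each $\theta\in\Aut(G)$ lies in some coset
$HA_{\varphi,\beta}$.}

After composing with $A_{\varphi,\id}^{-1}$, we may assume that $\varphi=\id$
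in Theorem \ref{theo:A}. For $g\in\Ga$ and $w$ nonempty, let $g_{[w]}$ equal
$g$ on $[w]$ and $e$ elsewhere. These elements generate $L\Ga$. For fixed $g$
they are all conjugate, and $g_{[0]}=g_{[00]}g_{[01]}$. Hence $\zeta$ is
trivial. Writing $\kappa_x=\kappa^0_x$, we have
\begin{equation}\label{eq:untwisted}
\kappa_{vx}=\ad(c_v(vx))\circ\kappa_x.
\end{equation}
Take $v:0\to00$. As $vo=o$, the element $c_v(o)$ is central. So $c_v$ takes
central values on some $[0^n]$ with $n\geq1$. For $x\in[0^n]$ we get
$\kappa_{v^mx}=\kappa_x$ for all $m\geq0$, while $v^mx$ tends to $o$. Each map
$y\mapsto\kappa_y(g)=\theta(\bar g)(y)$ is locally constant, so
$\kappa_x=\kappa_o$.

Choose $v_i:0^n\to i$ for $i=0,1$, and let $f_0\in L\Ga$ agree with $c_{v_i}$
on $[i]$. By \eqref{eq:untwisted}, $\kappa_x=\ad(f_0(x))\circ\kappa_o$ for all
$x\in\fC$. Thus $\theta\in HA_{\id,\kappa_o}$.

\textbf{Claim 2: $H$ consists of the automorphisms $F_\xi\circ\ad(f)$.}

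Clearly $F_\xi\in H$. For $\theta=\ad(f)$ the automorphism
$\kappa_o=\ad(f(o))$ is inner, so $\ad(f)\in H$ by the preceding paragraph.

Conversely, let $\theta\in H$. After composing with conjugation by an element
of $L\Ga$, we may assume that $\theta$ fixes $L\Ga$ pointwise. By
\eqref{eq:untwisted}, each $c_v$ then takes values in $Z(\Ga)$. On the
stabiliser of $o$, the maps $v\mapsto c_v(o)$ and $v\mapsto\ell_v(o)$ are
morphisms. The second is onto $\mathbf Z$, and its kernel is the union of the
groups $V_{[0^n]^c}$, $n\geq1$. These groups are isomorphic to $V$, as one sees
by partitioning $[0^n]^c$ and $\fC$ into equally many cylinders. So they are
perfect, and $c_v(o)=\xi^{\ell_v(o)}$ on the stabiliser for some
$\xi\in Z(\Ga)$.

After composing with $F_\xi^{-1}$, we may assume that $\xi=e$. The cocycle
identity now shows that $f(vo)=c_v(vo)$ defines a map $f:Q\to Z(\Ga)$, and that
$c_v(vx)=f(vx)f(x)^{-1}$ for $x\in Q$. Hence $\theta=\ad(f)$, and in particular
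$f\in N(G)$.

\textbf{End of the proof.}
Suppose that $F_\xi\circ\ad(f)\circ A_{\varphi,\beta}=\id$. Passing to the
quotient $V$ gives $\varphi=\id$. Then $\xi^{\ell_v(vx)}f(vx)f(x)^{-1}=e$ for
all $v\in V$ and $x\in Q$. Taking $x=o$ and $v:0\to00$ gives $\xi=e$. It
follows that $f$ is a constant $\bar g$, and so $\beta=\ad(g^{-1})$.
Conversely, every such quadruple gives the identity. The case $\beta=\id$ shows
that $H\simeq Z(\Ga)\times N(G)/Z(\Ga)$, and the general case gives the kernel.
\end{proof}

\end{document}
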